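# Deciding Graph Isomorphism in Sublinear Time in the CONGEST Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact graph isomorphism in the CONGEST model. Levi and Medina decided whether an $n$-node network is isomorphic to a known graph in $O(n)$ randomized rounds, and their main open question was whether this can be improved. We show that when the graph is known to all nodes, $\tilde O(n^{20/21})+O(D)$ rounds suffice on every network of diameter $D$. The algorithm also finds an isomorphism. More generally, every graph property with at most $2^\sigma$ isomorphism types on $n$ nodes can be decided in $\tilde O(n^{20/21}+\sigma)+O(D)$ rounds.

We then consider the problem, also posed by Levi and Medina, in which the network is the union of two unknown graphs. We decide their isomorphism and compute their automorphism groups in $\tilde O(n)$ rounds.

Finally, we show that isomorphism to a known graph requires $\tilde\Omega(\sqrt n)$ rounds even when the diameter is logarithmic.

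## 1 Introduction

Graph isomorphism asks whether two graphs are equal up to a renaming of their nodes. In a distributed network it takes a basic form: does the network have the topology that it is supposed to have?

We work in the CONGEST model. The network is a connected graph $G=(V,E)$ with $n$ nodes and diameter $D$. In each round, every node may send one *word* of $O(\log n)$ bits over each incident edge. Nodes have unique identifiers, private randomness and unbounded computational power. We write w.h.p. for probability $1-n^{-c}$ with any desired constant $c$, and $\tilde O$ hides factors polylogarithmic in $n$.

Levi and Medina [LM20] decided isomorphism to a known graph in $O(n)$ rounds. Their only lower bound for randomized algorithms was $\Omega(D)$, and they asked whether the upper bound can be improved. They also proposed the problem of two unknown graphs. To our knowledge, both problems have remained open for general networks.

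### 1.1 Our Results

**A sublinear decision algorithm.** If a graph $H$ is known to all nodes, then $\tilde O(n^{20/21})+O(D)$ rounds suffice to decide whether $G\cong H$ and to find an isomorphism (Theorem 1). There is no assumption on degrees, density or symmetry. The algorithm of [LM20] also works when only one node knows $H$. Ours does not.

**Arbitrary graph properties.** The graph $H$ may be replaced by any family of $2^\sigma$ graphs, at an additive cost of $\tilde O(\sigma)$ rounds. This cost is necessary in the worst case, up to logarithmic factors.

**Two unknown graphs.** Isomorphism of $(V,E_1)$ and $(V,E_2)$ can be decided in $\tilde O(n)$ rounds on the network $(V,E_1\cup E_2)$ (Theorem 2). A network can compute its own automorphism group in the same time.

**A lower bound.** Isomorphism to a graph known to all nodes requires $\Omega(\sqrt n/\log^2 n)$ rounds at diameter $O(\log n)$ (Theorem 3).

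### 1.2 A High-Level Description of the Sublinear Algorithm

#### 1.2.1 The Algorithm of Levi and Medina

Their algorithm labels the nodes arbitrarily and sends a fingerprint of the adjacency matrix to one node. That node compares it with the fingerprints of all relabelings of $H$. There are up to $n!$ relabelings, so the fingerprint has $\Theta(n)$ words.

#### 1.2.2 Our Algorithm

We first compute a labeling under which only $2^{\tilde O(n^{20/21})}$ adjacency matrices are possible. A short fingerprint then suffices. The labeling is canonical relative to $\tilde O(n^{20/21})$ marked nodes, so the only remaining uncertainty is where those nodes lie in $H$.

The marked nodes serve three purposes. They cut the network into pieces that can simulate a parallel computer. They let us replace each piece by a sparse structure. They also split that structure into small, canonically ordered cells.

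The main difficulty is to order the nodes inside the cells, since choices in different cells constrain one another. We maintain the group of relabelings that are still allowed and shrink it in many independent places at once. With cells of size $K$, this takes $\tilde O(K^2)$ steps, however many cells there are.

The group itself is too large to communicate. However, it depends only on the isomorphism type of the marked graph, so nodes that know $H$ can identify it from short fingerprints. The chosen group elements are then applied by a grid of machines, each of which sees only a small part of the data.

### 1.3 High-Level Approach for Two Unknown Graphs

The maximal $\kappa$-edge-connected subgraphs, for $\kappa=1,2,4,\dots$, form a canonical hierarchy. A member with $c$ nodes has $O(\kappa c)$ edges between its children, and it has enough bandwidth to collect them in $\tilde O(c)$ rounds. Each child is summarized by a name, a labeling and its automorphism group, using $\tilde O(1)$ words per node.

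### 1.4 Related Work

**Distributed and streaming algorithms.** The fingerprinting in [LM20] follows Abboud et al. [ACKP19]. Montealegre et al. [MPRT17] recognize graph classes in the congested clique at a cost governed by the number of *labeled* members. Chen et al. [CCHT26] decide isomorphism of two streamed graphs in $O(n^{3/2}\log n)$ bits. They also compare adjacency rows with a majority row and recover row differences from linear sketches. Our pieces adapt well-linked decompositions [CKS05] and the simulation of parallel algorithms on expanders [GL18]. The hierarchy in Section 3 is that of Benczúr and Karger [BK96].

**Centralized and parallel algorithms.** Coloring nodes by adjacency to a random sample is used in [FM08, LM20]. Marking nodes in order to reduce degrees and color classes goes back to Zemlyachenko and Babai (see [Bab79, Bab81]). Subgroup chains were used for bounded color classes in [Bab79] and for canonical labeling in [BL83]. Luks [Luk86] placed isomorphism with constant-size color classes in NC; see also [AKV05]. Our classes have size $n^{\Omega(1)}$, so we need a number of steps polynomial in the class size. We prove such a bound by an elementary argument that relies on unbounded local computation.

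## 2 The Algorithm for Deciding Isomorphism to a Known Graph

This section proves the following theorem. We give the definitions and the algorithm, then prove correctness, and then describe the implementation. The known results that we use are stated in Appendix A.

**Theorem 1.** *Let $\mathcal H$ be a family of at most $2^\sigma$ graphs on $[n]$, known to all nodes. There is a randomized algorithm that runs in $\tilde O(n^{20/21}+\sigma)+O(D)$ rounds and has the following guarantees. If $G$ is isomorphic to no member of $\mathcal H$, then all nodes reject. Otherwise, w.h.p., all nodes accept, they agree on some $H\in\mathcal H$, and each node $v$ outputs $\varphi(v)$ for an isomorphism $\varphi:G\to H$.*

### 2.1 Definitions and Notation

In $O(D)$ rounds we build a BFS tree and replace the identifiers by $1,\dots,n$. We discard the disconnected members of $\mathcal H$. Let $A$ be the adjacency matrix of $G$. Logarithms have base 2. For a large constant $c$, set

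$$q=\lceil n^{1/21}\rceil,\quad k=q^{11},\quad \delta=\lceil cq\log n\rceil,\quad K=q(q+2)\delta,\quad b=\lceil 2K\log K\rceil .$$

Thus $K$ and $b$ are $\tilde O(q^3)$, and $q^{20}=O(n^{20/21})$.

Fix a sufficiently large prime $p=\mathrm{poly}(n)$. The *fingerprint* of a vector $x$ at $\alpha\in\mathbb F_p$ is $\sum_j x_j\alpha^j$. Two distinct vectors of length $\ell$ have the same fingerprint at a random point with probability at most $\ell/p$. Fingerprints are linear, so they can be summed along a tree.

The next definition depends on a point $\alpha$, which the algorithm chooses once and announces to all nodes.

**Definition 1.** A *marking* $\tau$ of $G$ consists of eight lists of nodes: the *hubs* $U$, lists $X_0$ and $X\supseteq U\cup X_0$, *representatives* $v_1,\dots,v_r$, a *sample* $S$, the *heavy nodes*, the *roots* and the *seeds*. Every root is a seed. All lists obey a fixed length bound of $\tilde O(q^{20})$. The marking defines the following objects.

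1. **Pieces.** Delete from $G$ the nodes of $X_0$ and all edges between hubs. Let $P_i$ be the component of $v_i$ in the resulting graph. The $i$-th *piece* is $V_i=V(P_i)\setminus X$. We require that $X,V_1,\dots,V_r$ partition $V$. Then no edge joins two different pieces.

2. **Colors and arcs.** The *color* of $v$ is the fingerprint at $\alpha$ of its adjacency vector to the concatenation of $X$ and $S$. A *class* is the set of nodes of one color in one piece. For a class $C\subseteq V_i$ and $w\in V_i$, let $\mu(C,w)$ be the majority value of $A(u,w)$ over $u\in C$, with ties resolved to $0$. Whenever $u\in C$ and $A(u,w)\ne\mu(C,w)$, there is an *arc* $u\to w$ that carries the bit $A(u,w)$. Loops are allowed.

3. **Descendants.** The *light graph* of a piece consists of its non-heavy nodes and the arcs between them, taken as undirected edges. In a component that contains a root, the *layer* of a node is its distance from the set of roots. We call $u$ an *ancestor* of $w$, and $w$ a *descendant* of $u$, if some path from $u$ to $w$ increases the layer at every step. This includes $u=w$.

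4. **Cells.** Each piece is partitioned into an ordered list of *cells*. First come the heavy nodes, as singletons in list order. Next comes one cell for each seed $u$, in list order. It contains the nodes whose first ancestor in the seed list is $u$, and it is dropped if empty. Last come the rootless components of the light graph, sorted by type, with ties broken arbitrarily.

The *type* of a rootless component is the lexicographically least encoding of its colors and incident arcs, over all numberings of its nodes. In this encoding, heavy nodes are named by their order in the heavy list.

The *cell structure* $\mathcal S_i$ is the set $V_i$ with its colors, its arcs (always including their bits) and its ordered cells.

Two rootless components of the same type are exchanged by a permutation that preserves colors and arcs and fixes all other nodes. Hence tie-breaking does not affect the isomorphism type of $\mathcal S_i$. Nothing else in Definition 1 depends on node names, which gives the following.

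**Observation 2.** *An isomorphism $\pi:G\to H$ maps the pieces, colors and arcs of $(G,\tau)$ to those of $(H,\pi(\tau))$. Corresponding cell structures are isomorphic.*

A *candidate* is a pair $(H,\tau')$, where $H\in\mathcal H$ and $\tau'$ is a marking of $H$. There are $2^{\sigma+\tilde O(q^{20})}$ candidates, and every node can list them.

### 2.2 Distributed Algorithm Description

**Algorithm 1: Deciding isomorphism.**

1. Choose $U$, $X_0$, $X$ and the pieces.
2. Choose $S$ and $\alpha$ at random, and compute the colors and arcs.
3. Choose heavy nodes, roots and seeds so that every cell has at most $K$ nodes. This completes a marking $\tau$.
4. Run Algorithm 2 on each $\mathcal S_i$ to obtain a labeling $\lambda_i$ of $V_i$. Define $\lambda:V\to[n]$ by listing $X$ first, followed by $V_1,\dots,V_r$ in the orders $\lambda_1,\dots,\lambda_r$.
5. For each candidate $(H,\tau')$, let $\lambda'$ be the labeling of $H$ that Step 4 would produce, with all ties broken by node number. Use fingerprints to find a candidate with $\lambda'(H)=\lambda(G)$, and announce it.
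6. Set $\varphi=\lambda'^{-1}\lambda$. Accept if every node $v$ finds that $\varphi$ maps its neighbors bijectively onto the neighbors of $\varphi(v)$ in $H$.

If any step fails or exceeds its round bound, the network rejects.

To state Algorithm 2, consider a cell structure on $m$ nodes. Split $[m]$ into consecutive intervals $J_1,J_2,\dots$ whose lengths are the cell sizes. We consider only labelings $\lambda$ that map the $j$-th cell onto $J_j$.

A *window* is a set $e=\{j,j'\}$ such that $j=j'$ or some arc joins cells $j$ and $j'$. Let $J_e=J_j\cup J_{j'}$. The *content* $z_e$ is the set of arcs between the two cells, written in the labels given by $\lambda$. If $j=j'$, it consists of the arcs and node colors inside the cell.

The tuple $z=(z_e)$ determines the labeled structure. Replacing $\lambda$ by $g\lambda$ replaces $z$ by $gz$, and $gz_e$ depends only on the restriction of $g$ to $J_e$. Recall that an action on at least two points is *primitive* if it is transitive and has no nontrivial invariant partition.

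**Algorithm 2: Labeling a cell structure.** Start with any $\lambda$ and with $\Gamma=\prod_j\mathrm{Sym}(J_j)$. Repeat the following *phase*, always making the lexicographically first valid choice.

1. For each window $e$, let $O_e$ be the orbit $\Gamma z_e$. Set $\mathcal A=\{e:|O_e|>1\}$. If $\mathcal A$ is empty, return $\lambda$.
2. For each $e\in\mathcal A$, choose a $\Gamma$-invariant partition $Y_e$ of $O_e$ with as few blocks as possible, but at least two. Choose a *target* block $o_e\in Y_e$.
3. While $\mathcal A$ is nonempty, perform the following *move*.
   - (a) Choose an inclusion-minimal $\mathcal B\subseteq\mathcal A$ such that $\Gamma$ has the same kernel on $\bigsqcup_{e\in\mathcal B}Y_e$ as on $\bigsqcup_{e\in\mathcal A}Y_e$.
   - (b) For each $e\in\mathcal B$ and $y\in Y_e$, choose $g_{e,y}\in\Gamma$ that maps $y$ to $o_e$ and acts trivially on $Y_{e'}$ for every other $e'\in\mathcal B$.
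   - (c) Let $y_e$ be the block that contains $z_e$. Let $g=\prod_{e\in\mathcal B}g_{e,y_e}$, in a fixed order. Replace $\lambda$ by $g\lambda$.
   - (d) Replace $\Gamma$ by the subgroup $\Gamma'$ that fixes $o_e$ for all $e\in\mathcal B$. Remove from $\mathcal A$ every $e$ for which $\Gamma'$ is not primitive on $Y_e$.

### 2.3 Correctness of the Algorithm

We first show that colors and arcs retain enough information about $G$.

**Lemma 3.** *Suppose that nodes of equal color have the same neighbors in $X$. Then every permutation $g$ of $V_i$ that preserves colors and arcs, extended by the identity, is an automorphism of $G$.*

**Proof.** Edges that leave $V_i$ end in $X$, so they are preserved. For $u,w\in V_i$, let $B(u,w)=A(u,w)\oplus A(gu,gw)$. If $u$ is in class $C$, then $A(u,w)$ differs from $\mu(C,w)$ exactly when $u\to w$ is an arc. Since $g$ preserves arcs and classes,

$$B(u,w)=\mu(C,w)\oplus\mu(C,gw).$$

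So $B(u,w)$ depends on $u$ only through its class. Since $B$ is symmetric, it is constant on every product $C\times C'$ of two classes.

If some arc joins $C$ and $C'$, then $B$ vanishes at that arc, because its bit is preserved. Otherwise $A(u,w)=\mu(C,w)=\mu(C',u)$ throughout $C\times C'$. Then $A$ is constant there, and again $B$ vanishes. ∎

The next lemma is the core of the proof.

**Lemma 4.** *Algorithm 2 is well defined and has the following properties.*

1. *In every move, $[\Gamma:\Gamma']=\prod_{e\in\mathcal B}|Y_e|$.*
2. *If all cells have at most $K$ nodes, then there are at most $b+1$ phases, each with $O(b\log n)$ moves.*
3. *The pair $(\Gamma,\Gamma z)$ at every stage, and the final labeled structure, depend only on the isomorphism type of the input.*

**Proof.** The group $\Gamma$ is primitive on $Y_e$ for each $e\in\mathcal A$. This holds at the start of a phase by the choice of $Y_e$, and afterwards by (d). In particular, $\mathcal B$ is nonempty.

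For $e\in\mathcal B$, let $R_e$ be the kernel of $\Gamma$ on the sets $Y_{e'}$ with $e'\in\mathcal B\setminus\{e\}$. By the minimality of $\mathcal B$, it acts nontrivially on $Y_e$. It is normal in $\Gamma$, so its orbits form an invariant partition of $Y_e$. By primitivity, $R_e$ is transitive on $Y_e$. Hence the elements $g_{e,y}$ exist.

Only one factor of $g$ acts nontrivially on a given $Y_e$ with $e\in\mathcal B$. Thus $g$ maps $y_e$ to $o_e$ for all $e\in\mathcal B$ at once. This works for any tuple of blocks, so $\Gamma$ is transitive on $\prod_{e\in\mathcal B}Y_e$. This proves Item 1.

For Item 2, let $\Phi$ be the logarithm of the order of the group that $\Gamma$ induces on $\bigsqcup_{e\in\mathcal A}Y_e$. The group induced on one $Y_e$ is a quotient of $\Gamma|_{J_e}$, whose order is at most $(K!)^2\le 2^b$. Since $\mathcal B$ and $\mathcal A$ have the same kernel, $\Phi\le b|\mathcal B|$.

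The subgroup $\Gamma'$ contains this kernel and has index at least $2^{|\mathcal B|}$. Shrinking $\mathcal A$ cannot increase $\Phi$. So after the move, $\Phi$ is at most

$$\Phi-|\mathcal B|\le(1-1/b)\,\Phi .$$

Initially $\Phi\le\log n!$, and $\Phi\ge1$ while $\mathcal A$ is nonempty. Therefore a phase has $O(b\log n)$ moves.

If $|O_e|>1$ at the start of a phase, then $\Gamma$ is primitive on $Y_e$ at the start of that phase and not at its end. So the order of $\Gamma|_{J_e}$ is at least halved. This can happen at most $b$ times, and a singleton orbit remains a singleton. Item 2 follows.

For Item 3, call $(\Gamma,\Gamma z)$ the *state*. The initial orbit consists of all cell-respecting labeled copies of the input, so it depends only on the isomorphism type. The state at the start of a phase determines all the $O_e$. It therefore determines all choices and groups in that phase. After a move, the new orbit is

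$$\Gamma'gz=\{z'\in\Gamma z:\ z'_e\in o_e\text{ for all }e\in\mathcal B\}.$$

Indeed, for $h\in\Gamma$, the tuple $hgz$ belongs to the right-hand side exactly when $h$ fixes every $o_e$ with $e\in\mathcal B$. The right-hand side does not depend on the choice of $z$ within its orbit. By induction, every state depends only on the initial one. At termination $\Gamma z=\{z\}$, so the same holds for the final $z$. ∎

**Lemma 5.** *Suppose that $G\cong H\in\mathcal H$ and that the hypothesis of Lemma 3 holds. Then some candidate satisfies $\lambda'(H)=\lambda(G)$, and every such candidate passes Step 6.*

**Proof.** Fix an isomorphism $\pi:G\to H$ and take the candidate $(H,\pi(\tau))$. By Observation 2 and Lemma 4, $\lambda_i$ and $\lambda'_i$ produce the same labeled cell structure. Hence $g=\pi^{-1}\lambda'^{-1}\lambda$ fixes $X$ pointwise and preserves the colors and arcs of every piece. By Lemma 3, $g$ is an automorphism of $G$. So $\lambda(G)=\lambda'\pi g(G)=\lambda'(H)$. For any candidate that satisfies this equality, $\lambda'^{-1}\lambda$ is an isomorphism. ∎

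**Lemma 6.** *If Algorithm 1 accepts, then $\varphi$ is an isomorphism.*

**Proof.** The image of $\varphi$ is closed under adjacency and $H$ is connected, so $\varphi$ is onto. Both graphs have $n$ nodes, so $\varphi$ is a bijection. It maps neighborhoods onto neighborhoods by Step 6. ∎

### 2.4 A Detailed Description of the Distributed Implementation

It remains to show that, w.h.p., all steps succeed within the claimed number of rounds.

#### Step 1: Choosing the pieces

Some nodes of each piece serve as *machines*. A *superstep of load $W$* is an exchange among the machines of a piece in which each sends and receives at most $W$ words.

**Lemma 7.** *In $\tilde O(q^{20})+O(D)$ rounds, one can choose and announce $U$, $X_0$, $X$ and the representatives so that the following hold.*

1. *The graphs $P_i$ are disjoint and have diameter $\tilde O(qk)$.*
2. *A piece of $m$ nodes has $M=O(q^{10})$ machines, where $m\le2kM$. Every node of the piece is assigned to a machine. All nodes can exchange $w$ words with their machines in $O(kw)$ rounds.*
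3. *A superstep of load $W$ takes $\tilde O(qW+q^2k)$ rounds inside $P_i$, w.h.p.*

**Proof.** *Clusters.* Process the BFS tree bottom-up. A node becomes a hub, and its remaining subtree is cut off, if that subtree has at least $k$ nodes or the node is the root of the tree. There are at most $n/k+1$ hubs. Deleting them leaves subtrees of fewer than $k$ nodes, each hanging from a hub.

Each hub packs its subtrees into *clusters* of fewer than $2k$ nodes, all but one of which have at least $k$ nodes. This gives $N=O(q^{10})$ clusters, which we number along the BFS tree. Each cluster forms a tree together with its hub, and these trees are edge-disjoint. The nodes of each such tree learn it in $O(k)$ rounds.

Define a graph $Q$ on the clusters. Two clusters are adjacent if an edge joins them or if some hub has a neighbor in both. After neighbors exchange cluster numbers, each edge of $Q$ is known to some node, together with a witnessing path of length at most two. By pipelining, all nodes learn $Q$ and one witness per edge in $O(N^2+D)$ rounds. The choices below are then made locally, by a common rule.

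*Deleted clusters.* Suppose that a component of the current graph contains a nonempty set $Z$, of at most half its size, with fewer than $|Z|/q$ outside neighbors. Delete those neighbors, charge $1/q$ to each member of $Z$, and repeat. The component of a charged cluster is at least halved, so at most $(N\log N)/q$ clusters are deleted. Their nodes form $X_0$.

Let $Q_1,\dots,Q_r$ be the remaining components, of sizes $N_i$. Each has vertex expansion at least $1/q$, and hence diameter $\tilde O(q)$. By the definition of $Q$, the clusters of $Q_i$ and their adjacent hubs form exactly one component $P_i$ of the graph in Definition 1. This gives Item 1.

*Bad clusters.* By Fact A1, $Q_i$ has a flow of one unit between each ordered pair in which every cluster carries at most $\gamma N_i$, where $\gamma=O(q\log n)$. Call a path *long* if it has more than $4\gamma q$ clusters. The total load is at most $\gamma N_i^2$, so long paths carry at most $N_i^2/(4q)$ flow.

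Call a cluster *bad* if more than $N_i/4$ of its outgoing flow uses long paths. At most $N_i/q$ clusters of $Q_i$ are bad. Let $X$ consist of $U$, $X_0$ and the nodes of bad clusters. Then $|X|=\tilde O(kN/q)=\tilde O(q^{20})$. Choose one machine in each remaining cluster and one representative in each piece. This gives Item 2.

*Routing.* We route through random intermediate clusters, as in [VB81]. Let $f_s(x)\le1$ be the flow from $s$ to $x$ on short paths. If $s$ and $t$ are not bad, then $\sum_x\min(f_s(x),f_t(x))\ge N_i/2$. To send a word from $s$ to $t$, choose $x$ with probability proportional to this minimum. Then choose short paths from $s$ to $x$ and from $t$ to $x$ in proportion to their flow, and follow the second one backwards.

A path of flow $f$ is chosen with probability at most $2f/N_i$. So the expected load on a cluster is $O(\gamma W)$, and by Chernoff's bound all loads are $\tilde O(qW)$ w.h.p. Translate the paths into walks in $P_i$ using the cluster trees and witnesses. Every edge used has an endpoint in a cluster of the path. The walks therefore have congestion $\tilde O(qW)$ and length $\tilde O(q^2k)$. The flow decomposes into polynomially many paths, so a route is named by $O(1)$ words. Fact A2 gives Item 3. ∎

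From now on the pieces work in parallel. We describe one piece, with $m$ nodes and $M$ machines. By Fact A3, a PRAM step with $\tilde O(q^2m)$ processors takes $\tilde O(1)$ supersteps of load $\tilde O(q^2k)$. This is $\tilde O(q^{14})$ rounds.

#### Step 2: Computing colors and arcs

Each node joins $S$ with probability $1/q$. The list $S$ and a random $\alpha$ are broadcast, and every node computes its color. W.h.p., distinct adjacency vectors receive distinct colors, so the hypothesis of Lemma 3 holds.

If two rows of $A$ differ in more than $\delta$ columns, then w.h.p. $S$ contains one of these columns. Hence any two rows of a class $C$ differ in at most $\delta$ columns. For each arc $u\to w$ with $u\in C$, at least $|C|/2$ members of $C$ disagree with $u$ in column $w$. Counting disagreements shows that every out-degree is at most $2\delta$.

To find the arcs, each $u\in V_i$ sends its machine its color and the sums

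$$\sum_{w\in V_i}A(u,w)\,w^j \bmod p,\qquad 0\le j<2\delta .$$

The machines choose a member $u_C$ of each class and subtract its sums from those of each $u\in C$. The result determines $A(u,\cdot)-A(u_C,\cdot)$ on $V_i$. This holds because the vector has at most $\delta$ nonzero entries and any $2\delta$ columns of a Vandermonde matrix are independent.

Sort the nonzero entries by the pair $(C,w)$. This lists the set $Z\subseteq C$ of nodes that disagree with $u_C$ in column $w$, and the signs give their bit. The arcs from $C$ to $w$ start either at the nodes of $Z$ or at those of $C\setminus Z$. The second case occurs only if $|C|\le2|Z|$. So all arcs are listed in $\tilde O(1)$ PRAM steps with $O(\delta m)$ processors.

#### Step 3: Making the cells small

Declare a node heavy if its in-degree exceeds $q\delta$. There are at most $2m/q$ heavy nodes, and the light graph has maximum degree at most $\Delta=(q+2)\delta$.

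Make each non-heavy node a root with probability $1/q$. W.h.p. there are $\tilde O(q^{20})$ roots over all pieces, and every ball of radius $\delta$ with more than $\delta$ nodes contains a root. So rootless components have at most $\delta$ nodes, and all layers are at most $\delta$.

Layers and rootless components are found in $\tilde O(\delta)$ PRAM steps. The type of a rootless component has $\tilde O(q^3)$ words and is computed by a single machine. Sorting the types takes $\tilde O(q^3)$ PRAM steps.

Call a node *free* if none of its ancestors is a seed so far. For $j=\delta,\dots,0$, repeat the following while some node of layer $j$ has at least $q$ free descendants:

> Among these nodes, choose a maximal family whose sets of free descendants are pairwise disjoint, and append it to the seed list.

At the end, append the remaining roots. Their cells have fewer than $q$ nodes.

While layer $j$ is processed, every node of layer $j+1$ has fewer than $q$ free descendants. Hence a node of layer $j$ has at most $1+\Delta(q-1)\le K$ free descendants. Every seed chosen in the loop therefore receives a cell of between $q$ and $K$ nodes. In particular, there are at most $m/q$ such seeds.

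By maximality, each iteration takes a free descendant from every eligible node. So there are at most $K$ iterations per layer, and $\tilde O(q^4)$ in total. The descendant lists of a layer are obtained by merging those of the next layer, with $O(q\delta m)$ processors. A maximal family is found by Fact A4.

Thus Step 3 takes $\tilde O(q^4)$ PRAM steps, or $\tilde O(q^{18})$ rounds. All eight lists of the marking have length $\tilde O(q^{20})$, as required.

#### Step 4: Running Algorithm 2

We use the following form of fingerprinting, whose cost depends on how much it reveals.

**Claim 8.** *Suppose that the nodes of a tree of depth $h\ge 1$ hold vectors, of polynomial length, whose sum is $x$. Suppose that all of them know a vector $x_f$ for each $f$ in a set $F$ of candidates, and that $F'=\{f:x_f=x\}$ is nonempty. Then w.h.p. they can all learn $x$ in $\tilde O(h+\log(|F|/|F'|))$ rounds.*

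**Proof.** Order the distinct vectors $x_f$ by decreasing multiplicity. The rank of $x$ is at most $|F|/|F'|$. For $j=1,2,4,\dots$, collect fingerprints of $x$ at $j+O(\log n)$ fresh points. If one of the first $2^j$ vectors matches all of them, announce its rank and stop. By a union bound, w.h.p. there is no false match. The process stops once $2^j$ reaches the rank of $x$. ∎

*Learning the groups.* The machines compute an initial labeling by sorting. They then use Claim 8 to learn the cell sizes, the windows, and the number $w_e$ of arcs and colored nodes in each window. Here $F$ is the set of candidates that have an $i$-th piece, and the tree is a BFS tree of $P_i$. After every use of the claim, we replace $F$ by $F'$.

We have $w_e=O(K\delta)=\tilde O(q^4)$ and $\sum_e w_e=O(\delta m)$. So each content $z_e$ can be stored at a single machine, with $\tilde O(qk)$ words per machine.

At the start of each phase, the machine that holds $z_e$ computes the least element of $O_e$. By Claim 8, all machines learn the list of these elements. The claim applies because they can run Algorithm 2 on every candidate locally. By Lemma 4, the candidate $(H,\pi(\tau))$ always gives the true list, so it is never discarded.

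All machines now know every $O_e$. They can therefore compute every $Y_e$, $\mathcal B$, $g_{e,y}$ and $\Gamma'$ of the phase without communication. The terms $\log(|F|/|F'|)$ telescope. Over all phases, the cost is

$$\tilde O(b\,qk+q^{20}+\sigma)=\tilde O(q^{20}+\sigma).$$

*Performing a move.* Let $t=\log[\Gamma:\Gamma']$. By Lemma 4, the blocks $y_e$ with $e\in\mathcal B$ can be written in at most $2t$ bits in total. Each takes at most $b$ bits. Each also takes $O(w_e)$ words, since $|O_e|\le n^{O(w_e)}$.

Arrange the machines in a grid with $a=\min(M,\lceil\sqrt{t/k}\rceil)$ rows and $\lfloor M/a\rfloor$ columns. Split $\mathcal B$ into consecutive runs, one per row, with $O(t/a+b)$ bits each. Split the intervals $J_j$ into sets, one per column, with $O(ka+K)$ labels each. This is possible because $m\le 2kM$.

Send the blocks of each run to the first machine of its row, and spread them along the row by doubling. Each machine multiplies the factors $g_{e,y_e}$ of its row and keeps only the restriction to the labels of its column. These labels form a $\Gamma$-invariant set. Hence the machines of a column can compose their restrictions, in order, along a binary tree. This yields $g$ on the labels of that column.

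Finally, $\lambda$ and all contents are updated by looking up values of $g$. This takes $O(1)$ PRAM steps with $O(\delta m)$ processors.

Altogether a move uses $\tilde O(1)$ supersteps of load $\tilde O(t/a+ka+qk)$. We have $ka\le\sqrt{tk}+k$. If $a<M$, then $t/a\le\sqrt{tk}$. If $a=M$, then $t/a\le(m\log m)/M=\tilde O(k)$. By Lemma 7, the move takes $\tilde O(q\sqrt{tk}+q^2k)$ rounds.

There are $d=\tilde O(b^2)=\tilde O(q^6)$ moves. Their values of $t$ sum to at most $\log m!=\tilde O(q^{21})$, because the groups form a descending chain. By the Cauchy–Schwarz inequality, the moves together take

$$\tilde O\Big(q\sqrt{k\,d\,q^{21}}+d\,q^2k\Big)=\tilde O(q^{20}+q^{19})\ \text{rounds}.$$

#### Steps 5 and 6: Finding and checking the isomorphism

The piece sizes are broadcast. Each node learns its label under $\lambda$ and sends it to its neighbors. The adjacency matrix of $\lambda(G)$ is now a sum of locally known vectors.

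The root of the BFS tree collects its fingerprints at $\sigma+\tilde O(q^{20})$ fresh points. By a union bound, w.h.p. no candidate with $\lambda'(H)\ne\lambda(G)$ matches all of them. If $G$ is isomorphic to a member of $\mathcal H$, then some candidate matches by Lemma 5. Collecting the fingerprints, announcing this candidate and combining the checks of Step 6 take $\tilde O(q^{20}+\sigma)+O(D)$ rounds.

Together with Lemma 6, this proves Theorem 1. ∎

## 3 Deciding Isomorphism of Two Unknown Graphs

This section proves the following theorem.

**Theorem 2.** *Let the network be $(V,E_1\cup E_2)$, where each node knows which of its edges lie in $E_1$ and which in $E_2$. Let $G_j=(V,E_j)$. In $\tilde O(n)$ rounds, w.h.p., all nodes can learn whether $G_1\cong G_2$, an isomorphism if one exists, and both automorphism groups.*

We first show that automorphism groups have short descriptions. The proof is a standard orbit-merging argument.

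**Claim 9.** *The automorphism group $\Gamma$ of a graph on $c$ nodes is determined by a list of $O(\log c)$ permutations.*

**Proof.** The edge set is a union of orbits of $\Gamma$ on ordered pairs. So $\Gamma$ consists exactly of the permutations that preserve each of these orbits. It therefore suffices to generate a subgroup with the same orbits on pairs.

Suppose that the current subgroup has $x$ more orbits than $\Gamma$. At least $x$ of its orbits fill at most half of their $\Gamma$-orbit. A random element of $\Gamma$ moves a given pair out of such an orbit with probability at least $1/2$. Hence some element merges at least $x/2$ orbits with others. Adding it as a generator reduces $x$ by at least $x/4$. ∎

**Proof of Theorem 2.** We process the two graphs one after the other. A *$\kappa$-component* is a maximal node set that induces a $\kappa$-edge-connected subgraph, where singletons are allowed. For $\kappa=1,2,4,\dots$, the $\kappa$-components form nested partitions, which consist of singletons once $\kappa\ge n$.

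The *children* of a $\kappa$-component $C$ are the $2\kappa$-components inside it. An edge of $C$ is *weak* if it joins two different children. Each component has a leader, and the components of one level work in parallel.

*Communication.* As in [CCDGL24], assign the edges of $C$ at random to $\max(1,\lfloor\kappa/(c\log n)\rfloor)$ subgraphs, for a large constant $c$. By Fact A5, w.h.p. each of them is connected and spans $C$. Build a BFS tree in each, and send every word along a random tree. In this way the leader can collect or broadcast $\tilde O(\kappa|C|)$ words in $\tilde O(|C|)$ rounds.

*Computing the hierarchy.* The connected components are found in $O(n)$ rounds. We continue top-down, using the forest-peeling argument of [BK96]. By Fact A6, the leader of $C$ learns successive maximal spanning forests $F_1,\dots,F_{t+1}$ of $C$, for a sufficiently large $t=O(\kappa\log n)$.

Contracting the children gives a multigraph with no $2\kappa$-edge-connected subgraph on two or more vertices. Repeatedly removing small cuts shows that each of its subgraphs on $r$ vertices has at most $2\kappa(r-1)$ edges. Each forest must connect the endpoints of the remaining weak edges in this multigraph. It therefore contains at least a $1/(2\kappa)$ fraction of them. Hence $F_1,\dots,F_t$ contain all weak edges.

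It follows that each tree of $F_{t+1}$ lies inside a child. Every edge unknown to the leader has both ends in one of these trees. So the leader knows the multigraph obtained from $C$ by contracting them.

The $2\kappa$-components of this multigraph are exactly the images of the children. Indeed, contraction preserves edge connectivity, and a larger component would survive the contraction of all children. The leader thus learns the children and the weak edges. It announces the children and their leaders.

*Names and labelings.* Going bottom-up, we give each component $C$ a one-word *name* and a labeling $\lambda_C:C\to[|C|]$. We maintain three invariants for the components of each level, across both graphs.

- Isomorphic components have equal names.
- Components with equal names have equal labeled graphs.
- The leader of $C$ knows the automorphism group $\Gamma_C$ of its labeled graph.

At the last level, all singletons receive the same name. At any other level, the leader of $C$ collects the names, labelings and groups of its children. By Claim 9, these take $\tilde O(|C|)$ words.

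Call a labeling of $C$ *admissible* if it arises as follows. Give the children consecutive intervals in order of name, with ties broken arbitrarily. Then label each child $C'$ within its interval by $g\lambda_{C'}$, for some $g\in\Gamma_{C'}$. All admissible labelings produce the same set of non-weak edges.

Choose an admissible $\lambda_C$ that makes the labeled set of weak edges lexicographically least. The *description* of $C$ is this set together with the sorted list of its children's names. The name of $C$ is the fingerprint of its description. We use one fresh random point per level, common to both graphs. W.h.p., distinct descriptions receive distinct names.

An isomorphism between components maps children to children of the same name, and admissible labelings to admissible labelings. So isomorphic components have equal descriptions. Conversely, the description determines the labeled graph. Finally, the minimizing labelings are exactly the maps $\lambda_C\theta$, where $\theta$ is an automorphism of $C$. Hence the leader can compute $\Gamma_C$, and all three invariants hold.

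There are $O(\log n)$ levels, each taking $\tilde O(n)$ rounds. At the end, the names, labelings and groups of all connected components are broadcast over the network, using $\tilde O(n)$ words. The graphs are isomorphic exactly when their multisets of names agree, and the labelings then give an isomorphism. Each automorphism group is generated by the groups of the components and the exchanges of components with equal names. ∎

## 4 Lower Bounds

**Theorem 3.** *For infinitely many $n$, there is an $n$-node graph $H$ for which deciding $G\cong H$ with probability $2/3$ requires $\Omega(\sqrt n/\log^2n)$ rounds. This holds even if all nodes know $H$ and $D=O(\log n)$.*

**Proof.** We use the network of Das Sarma et al. [DHK+12]. Let $L\ge4$ be a power of two. Take $L$ paths of $L$ nodes each and a complete binary tree with $L$ leaves. Join the $j$-th leaf to the $j$-th node of every path.

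Give inputs $x$ and $y$ to the first and last leaves. By the Simulation Theorem of [DHK+12], an algorithm in which these leaves compute $f(x,y)$ in $T<(L-1)/2$ rounds yields a two-party protocol for $f$ with $O(T\log^2 L)$ bits. We take $f$ to be disjointness of sets $x,y\subseteq[L]$ of size $L/4$, which requires $\Omega(L)$ bits [Raz92].

Attach a pendant node to the left end of path $i$ for each $i\in x$, and to its right end for each $i\in y$. The path ends can simulate these nodes. The resulting graph has $n=\Theta(L^2)$ nodes and diameter $O(\log n)$.

Permuting the paths shows that all disjoint pairs give the same graph $H$ up to isomorphism. An intersecting pair gives two nodes of degree one joined by a path whose nodes all have degree at most three. The graph $H$ has no such path, because the leaves of the binary tree have degree $L+1$. So the network is isomorphic to $H$ exactly when $x\cap y=\emptyset$. The outputs can be combined in $O(\log n)$ more rounds, and the bound follows. ∎

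The term $\sigma$ in Theorem 1 is also necessary. Levi and Medina construct pairwise non-isomorphic graphs $G_{x,y}$ of constant diameter, where $x$ and $y$ are subsets of a universe of size $\Theta(n^2)$. A single edge separates the part that encodes $x$ from the part that encodes $y$. Suppose that this universe has at least $\sigma/2$ elements, and fix $\lfloor\sigma/2\rfloor$ of them. Let $\mathcal H$ contain the graphs $G_{x,y}$ for which $x$ and $y$ are disjoint sets of these elements. Then $|\mathcal H|\le2^\sigma$, and the disjointness bound shows that deciding membership requires $\Omega(\sigma/\log n)$ rounds.

## 5 Conclusions

On networks of small diameter, the randomized complexity of isomorphism to a graph known to all nodes lies between $\tilde\Omega(n^{1/2})$ and $\tilde O(n^{20/21})$. We do not know the correct exponent.

It remains open whether sublinear time is possible when only one node knows $H$, or when both graphs are unknown. In those settings the machines can no longer identify the groups of Algorithm 2 from a list of candidates.

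## A Known Results Used in the Proofs

All sizes below are polynomial in $n$.

**Fact A1** (uniform case of the max-flow/min-vertex-cut theorem [FHL08]). Suppose that in an $N$-vertex graph, every set $Z$ of at most $N/2$ vertices has at least $|Z|/q$ outside neighbors, where $q\ge1$. Then one unit of flow can be sent between every ordered pair so that each vertex carries $O(qN\log(2N))$ flow.

**Fact A2** ([LMR94]). Suppose that packets follow given walks of length at most $\ell$, which together use each edge at most $c$ times. With independent random starting delays, w.h.p. all packets are delivered in $\tilde O(c+\ell)$ rounds.

**Fact A3** (simulation by sorting). A step of a CRCW PRAM with $R$ processors and $O(R)$ memory cells can be simulated by $M$ machines in $\tilde O(1)$ supersteps of load $O(R/M+M)$. The machines sort cells and requests by address, using Batcher's network [Bat68] with merge-split comparators. They then answer the requests by a prefix computation and sort the answers back.

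**Fact A4** ([Lub86]). Given sets of total size $R$, a maximal pairwise disjoint subfamily can be found w.h.p. in $\tilde O(1)$ PRAM steps with $O(R)$ processors. In each of $O(\log n)$ iterations, the remaining sets draw random priorities. A set is chosen if it has the least priority at each of its elements, and the sets that meet it are discarded.

**Fact A5** ([Kar99]). If each edge of a $\kappa$-edge-connected graph is kept independently with probability at least $c\log n/\kappa$, for a large constant $c$, then the result is connected w.h.p.

**Fact A6** ([AGM12]). Using $\tilde O(t)$ shared random bits, each node of a graph can compute a sketch of $\tilde O(t)$ words from its incident edges. W.h.p. these sketches determine forests $F_1,\dots,F_t$, where $F_j$ is a maximal spanning forest of the graph with the edges of $F_1,\dots,F_{j-1}$ removed.
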